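\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\dv}{div}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem*{futa}{Fuchs--Tabachnikov Theorem}
\theoremstyle{remark}
\newtheorem{rema}{Remark}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\title{Rectangular surfaces in open books: representability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dynnikov and Prasolov showed that every convex surface in the standard contact three-sphere can be put in rectangular position, subject to a bound on the length of its boundary. We prove this for an arbitrary closed contact three-manifold, tight or overtwisted, and an arbitrary supporting open book, which is fixed in advance and never stabilized. An open book carries a negative contact structure as well as a positive one, and a rectangular surface is convex for both. We determine which pairs of convex isotopy classes arise in this way: the only condition is that the two surfaces be smoothly isotopic. These statements were known for the open book whose pages are discs.
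\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rectangular diagrams of surfaces were introduced by I.\,Dynnikov and M.\,Prasolov~\cite{DP17} as a combinatorial model for Giroux's convex surfaces in $\mathbb S^3$. Their main result \cite[Theorem~2]{DP17} has two halves. The surface associated with a diagram is convex for the standard contact structure $\xi_+$ and for its mirror image $\xi_-$. Conversely, every convex surface is equivalent to one of this form, provided that the prescribed diagram of each boundary component is long enough.

In~\cite{DP21} the same authors proved that the two convex types are independent. If closed surfaces $F_+$ and $F_-$ are isotopic and are convex for $\xi_+$ and $\xi_-$, respectively, then a single diagram represents both, and there is a version with boundary. Moves relating diagrams of equivalent convex surfaces are given in~\cite{DP24}. The theory underlies algorithms for comparing Legendrian links~\cite{DP23} and for deciding strong quasipositivity~\cite{KR}. All of this concerns the standard three-sphere.

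Rectangular position, however, refers only to the open book of $\mathbb S^3$ with disc pages. The surface meets the pages in arcs, and a rectangle records an arc together with the interval of pages in which it persists. This makes sense in any open book, where it is the circle-free case of the open book foliations of T.\,Ito and K.\,Kawamuro~\cite{IK}. They showed that circles can be removed by a smooth isotopy and that a circle-free foliation is conjugate to a characteristic foliation. Their isotopy does not control the convex type of the surface. J.\,Licata and V.\,V\'ertesi \cite[Theorem~3.10]{LV} start from a given characteristic foliation, but they construct an open book to fit it. For a fixed open book, K.\,Hayden~\cite{Ha} treated Legendrian graphs and their ribbons.

Here we solve the representability problem for every open book on every closed oriented three-manifold. Such an open book supports a positive contact structure $\xi_+$ and a negative one $\xi_-$, and every cooriented positive contact structure occurs as $\xi_+$~\cite{Gi02}. We show that every closed convex surface is equivalent to a rectangular one. For surfaces with boundary, the length bound of~\cite{DP17} remains necessary and sufficient. Moreover, any $\xi_+$-convex surface and any smoothly isotopic $\xi_-$-convex surface are represented by one and the same rectangular surface. The precise statements are Theorem~\ref{main} and Corollary~\ref{length}. The surfaces need not be connected or orientable, and the contact structures need not be tight.

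From~\cite{DP17} we take the general plan: make a Legendrian graph in the surface rectangular, and then deal with the complementary discs by the finger moves of~\cite{IK}. Three further ingredients are needed. First, the discs in~\cite{DP17} are controlled by the tightness of $\mathbb S^3$. We add to the graph a Legendrian link with tight complement, which pierces the surface. Second, there is no torus projection in general. We use instead a contact flow that sweeps the graph into a region where the open book is a product. Third, the independence in~\cite{DP21} comes from a long combinatorial study of moves. We deduce it from the Fuchs--Tabachnikov theorem. The underlying observation, that a stabilization for one contact structure can be invisible to the other, is the one exploited in~\cite{DP13,LM}.

\begin{rema}
In $\mathbb S^3$ one can also prescribe the mutual position of the two dividing sets~\cite{DP21}, which bounds the number of rectangles and leads to algorithms. This refinement fails for other open books, see Subsection~\ref{example}. We make no algorithmic claims.
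\end{rema}

Section~\ref{surfaces} defines rectangular surfaces and settles the topological representability question. Section~\ref{graphs} is devoted to Legendrian graphs. The main result is stated and proved in Section~\ref{convex}. Standard facts of contact topology are used as in~\cite{Ge}.

\section{Rectangular surfaces in an open book}\label{surfaces}

\subsection{Definitions}
Let $M$ be a closed connected oriented three-manifold with an open book $\theta:M\setminus B\to\mathbb S^1$. The open pages are denoted by $P_\theta$. Near the binding $B$ we fix positively oriented cylindrical coordinates $(\rho,\theta,\varphi)$ with $B=\{\rho=0\}$. A \emph{meridian disc} is given by $\varphi=\mathrm{const}$. A \emph{radius} is a segment ending on $B$ on which $\theta$ and $\varphi$ are constant.

\begin{defi}
A \emph{page arc} is a smooth simple arc that joins two distinct points of $B$, has its interior in one page, and coincides with radii near its ends. A \emph{cross} is a union of two page arcs that meet only once, transversely, at an interior point called its \emph{centre}. The centre divides it into four \emph{legs}. A \emph{tee} is a cross with one leg removed.

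A \emph{rectangular graph} is a finite union of page arcs, crosses and tees that are disjoint outside $B$. A \emph{rectangular link} is a rectangular graph that is a link.
\end{defi}

We fix a rectangular link $L$, possibly empty. As in~\cite{DP17} we assume that it is generic: the two radii at each \emph{vertex}, that is, at each point of $L\cap B$, are not opposite.

A surface $F$ is \emph{attached to $L$} if $F\cap L=\partial F$. Surfaces are compact and smooth, with corners of angles in $(0,2\pi)$ at the vertices. At a vertex, $F$ is necessarily tangent to the meridian disc. Isotopies of attached surfaces are induced by ambient isotopies preserving $L$. We call $F$ \emph{flat} at a point of $B$ if it lies in the meridian disc near this point.

\begin{defi}\label{rect}
A surface $S$ attached to $L$ is \emph{rectangular} if
\begin{enumerate}
\item it is flat at every point of $S\cap B$;
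\item all critical points of $\theta|_{S\setminus B}$, including those on $\partial S$, are non-degenerate saddles;
\item every component of every section $S\cap P_\theta$ is simply connected and contains at most one critical point.
\end{enumerate}
\end{defi}

The components of the sections are thus arcs, crosses and tees. The arcs form finitely many families $a\times(\theta_1,\theta_2)$ or $a\times\mathbb S^1$, which are the rectangles of $S$.

\begin{rema}
In a disc page an arc is determined by its endpoints $\varphi_1,\varphi_2$, so a family of arcs is recorded by a rectangle $[\theta_1,\theta_2]\times[\varphi_1,\varphi_2]$ in the torus. This is how a diagram is read off from a surface in Steps~3 and~4 of the proof of \cite[Proposition~5]{DP17}. A rectangular diagram of a link with $2m$ vertices gives a rectangular link with $m$ page arcs.
\end{rema}

\subsection{The two contact structures}
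The following is the Thurston--Winkelnkemper construction~\cite{TW}, written in the ideal form of~\cite{Gi20}.

\begin{defi}
A \emph{page form} is a $1$-form $\mu$ on $M\setminus B$ such that $d\theta\wedge d\mu>0$ and $\mu=c\rho^{-2}d\varphi$ near $B$ for a constant $c>0$. We put
$$\xi_\pm(\mu)=\ker(d\theta\pm\mu).$$
These cooriented plane fields extend over $B$ as $\ker(\rho^2d\theta\pm c\,d\varphi)$. For a rectangular graph $C$, let $\mathscr P_\pm(C)$ be the set of page forms that vanish on the tangent vectors of $C$ and satisfy $d\theta\wedge d\mu\pm\mu\wedge d\mu>0$.
\end{defi}

For $\mu\in\mathscr P_\pm(C)$, the field $\xi_\pm(\mu)$ is a contact structure of sign $\pm$, and $C$ is Legendrian. The structure $\xi_+(\mu)$ is the one supported by the open book, which is unique up to isotopy~\cite{Gi02}. In the coordinates of~\cite{DP17}, the choice $\rho=\tan(\pi\tau/2)$, $\mu=\rho^{-2}d\varphi$ gives exactly the structures $\xi_\pm$ of that paper. Reversing the orientation of $M$ and the signs of $\varphi$ and $\mu$ exchanges $\xi_+$ and $\xi_-$, so statements about one apply to the other.

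\begin{lemm}\label{forms}
{\rm(i)} The sets $\mathscr P_\pm(C)$ are non-empty, connected and simply connected.

{\rm(ii)} If a graph without free ends is Legendrian for all contact structures of a family $\xi_t$, then Gray's isotopy of the family preserves the graph.
\end{lemm}

\begin{proof}
(i) Page forms exist by~\cite{TW}. Pages have infinite $d\mu$-area near $B$, so bending a leg or an arc near $B$ changes the integral of $\mu$ over it by any desired amount. Hence, after pulling $\mu$ back by a page-preserving diffeomorphism supported away from $B$, all these integrals are zero. Subtracting the differential of a function supported away from $B$ then makes $\mu$ vanish on $C$.

The page forms vanishing on $C$ form a convex set. Since $\mu\wedge d\mu=0$ near $B$, multiplication by a small $\varepsilon>0$ takes any compact family of them into $\mathscr P_+(C)\cap\mathscr P_-(C)$. Each of $\mathscr P_\pm(C)$ is preserved by multiplication by numbers in $(0,1]$. This proves the claim.

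(ii) Gray's vector field $W\in\xi_t=\ker\alpha_t$ is defined by $d\alpha_t(W,\cdot)=-\dot\alpha_t$ on $\xi_t$. The right hand side vanishes on the edges. So $W$ is tangent to every edge, and it vanishes where non-collinear edges meet.
\end{proof}

For a family $\xi_\pm(\mu_t)$, Gray's isotopy near $B$ just rescales $\rho$. It preserves radii and meridian discs, and we will ignore such rescalings.

Let $Z$ be the vector field tangent to the pages with $\iota_Zd\mu=\mu$ on each page. We call its trajectories \emph{threads}. It is tangent to every curve in a page on which $\mu$ vanishes. Near $B$ we have $\mu=s\,d\varphi$ and $Z=s\partial_s$, where $s=c\rho^{-2}$.

The \emph{basin} is the open set of points whose forward thread runs into $B$. It is dense in every page. Indeed, its complement in a page is compact and invariant under a flow that expands area, so it has zero area. We extend $\varphi$ to the basin by making it constant along threads.

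\subsection{Thurston--Bennequin numbers}
Let $e\subset F$ be a $\xi_\pm$-Legendrian arc at whose ends $F$ is tangent to $\xi_\pm$. We write $n_\pm(e)=-2\tb_\pm(e;F)$ for the number of half-turns that $\xi_\pm$ makes relative to $F$ along $e$. Left-handed half-turns count positively for $\xi_+$, and right-handed ones for $\xi_-$. For arcs and legs of $C$ these numbers do not depend on $\mu\in\mathscr P_\pm(C)$.

\begin{lemm}\label{twist}
Suppose $F$ is tangent to the meridian discs at the ends of the arcs below.

{\rm(i)} For a page arc $a\subset F$ we have $n_+(a)+n_-(a)=2$. The pair $(n_+,n_-)$ is $(1,1)$ if $\theta|_F$ has no critical points on $a$. If it has exactly one, a saddle, then the pair is $(0,2)$ or $(2,0)$, and both cases occur.

{\rm(ii)} Suppose $F$ contains a cross or a tee on which the only critical point of $\theta|_F$ is a saddle at the centre. Then every leg has $(n_+,n_-)=(0,1)$ or $(1,0)$, adjacent legs have different values, and both distributions occur.
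\end{lemm}

\begin{proof}
Along the arc choose a conormal $\nu$ independent of $d\theta$. Near the two ends we may take $\nu=d\varphi$ and $\nu=-d\varphi$. Write $\mu=k\,d\theta+m\nu$ and rescale $\mu$ so that $|k|<1$. Then $\xi_\pm=\ker\bigl((1\pm k)d\theta\pm m\nu\bigr)$, and $m$ tends to infinities of opposite signs at the two ends. So each of $\xi_\pm$ makes one half-turn relative to $\ker\nu$. Its direction is the one in which $\xi_\pm$ turns near $B$, which we count as positive. An extra half-twist of $F$ raises one of $n_\pm$ by $1$ and lowers the other. A saddle contributes one half-twist, in either direction. This proves~(i).

Along a leg we have $TF=\ker(d\theta+m'\nu)$, and each of $m,m'$ runs from $0$ to an infinity. The values of $n_\pm$ are therefore $0$ and $1$, in an order determined by the sign of the derivative of $\theta|_F$ across the leg. This sign alternates around a saddle, and it is reversed together with the Hessian.
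\end{proof}

\subsection{Which isotopy classes contain a rectangular surface?}

\begin{theo}\label{top}
A surface $F$ attached to $L$ is isotopic to a rectangular one if and only if $n_+(a)\geqslant0$ and $n_-(a)\geqslant0$ for every page arc $a\subset\partial F$.
\end{theo}

\begin{proof}
Necessity follows from Lemma~\ref{twist}(i). Conversely, that lemma lets us turn $F$ about its boundary so that it is flat at the vertices and has on each boundary arc either no critical point or a single saddle. Now apply the next proposition with $C=L$.
\end{proof}

\begin{prop}\label{fingers}
Let $C\supset L$ be a rectangular graph, and $F$ a surface attached to $L$ such that $F\cap C$ is a rectangular graph. Suppose that $F$ is flat at the points of $F\cap C\cap B$, and that each component of $(F\cap C)\setminus B$ contains at most one critical point of $\theta|_F$, a saddle. Then $F$ can be made rectangular by an isotopy supported away from $C$.
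\end{prop}

\begin{proof}
We adapt the argument of~\cite{IK} and of Step~2 in \cite[Proposition~5]{DP17}. Fix a page form $\mu$ vanishing on $C$. Perturb $\mu$ and $F$ outside a small neighbourhood of $C$ so that the following hold:
\begin{enumerate}
\item $F$ is transverse to $B$, and $\theta|_{F\setminus B}$ is a Morse function;
\item the critical points outside $C$ lie in distinct pages, which miss $C$;
\item outside that neighbourhood, $\mu$ does not vanish identically on any arc of any section $F\cap P_\theta$.
\end{enumerate}
We also make $F$ flat along $B$. Every arc as in (3) contains points $p$ of the basin. By Sard's theorem we can choose $p$ so that the thread from $p$ to $B$ is transverse to $F$ and ends outside $F\cup C$. Its endpoint $\varphi_0$ can be varied in an interval.

Let $J$ be a short interval around $\theta(p)$. Take the threads with $\varphi=\varphi_0$, $\theta\in J$, and truncate them just beyond the sheet of $F$ through $p$. They form a sector disjoint from $C$. The \emph{finger move} pushes all sheets of $F$ that meet the sector along it and across $B$. For $\theta\in J$, it cuts the section at each point of the sector and leads both loose ends to $B$. For $\theta$ outside a slightly larger interval, it adds small boundary-parallel arcs. In between, each sheet has saddles that join it to its own small arc. No extrema are created.

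In general position, the thread issuing from a local extremum reaches $B$ and is transverse to the other sheets. The finger move along it carries the extremum across $B$ and replaces it by a saddle, as in~\cite{IK,DP17}. We remove all extrema in this way and restore (1)--(3).

Now for each $\theta$ choose finitely many sectors that cut all cycles of $F\cap P_\theta$ and all separatrices joining critical points. This is possible because these curves leave the chosen neighbourhood of $C$. The same sectors work for nearby pages, so finitely many serve all pages. We give them distinct values of $\varphi_0$, which makes them disjoint. Perform the finger moves, placing the new saddles in distinct pages that contain no other critical points. The result satisfies Definition~\ref{rect}.
\end{proof}

\section{Legendrian graphs}\label{graphs}

\subsection{Definitions. Deformations and roundings}
Our graphs are finite unions of smooth arcs, diffeomorphic near each vertex to a union of distinct rays.

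\begin{defi}
Let $G\supset L$ be a $\xi_\pm(\mu_0)$-Legendrian graph. A \emph{$\pm$-deformation} of $G$ is a path $\mu_t\in\mathscr P_\pm(L)$ together with an ambient isotopy $f_t$ preserving $L$ such that $f_t(G)$ is $\xi_\pm(\mu_t)$-Legendrian. It is \emph{relative to $C$} if $\mu_t\in\mathscr P_\pm(C)$ and $f_t(C)=C$. A deformation of a pair $(G,F)$ is a deformation of $G$ in which the surface $F$ is carried along by $f_t$.
\end{defi}

If $G$ has no free ends, then Lemma~\ref{forms}(ii), applied to $f_t^*\xi_\pm(\mu_t)$, gives a factorization
\begin{equation}\label{factor}
f_t=c_t\circ g_t,\qquad (c_t)_*\xi_\pm(\mu_0)=\xi_\pm(\mu_t),\qquad g_t(G)=G.
\end{equation}

Suppose that a graph consists of two radii near a point $v\in B$, and put $z=\varphi-\varphi(v)$. A \emph{box} at $v$ is a neighbourhood $\{\rho<\rho_1,\ |z|<z_1\}$ that meets the graph only in these radii and in which $\mu=c\rho^{-2}d\varphi$. The \emph{dilations} $(\rho,\theta,z)\mapsto(\lambda\rho,\theta,\lambda^2z)$ preserve $\xi_\pm$ and the radii.

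A \emph{rounding} at $v$ replaces the two radii, within a box, by a smooth arc whose projection to the meridian disc is embedded. The rounded arc is unknotted in the box. A diffeomorphism supported in the box and preserving this arc is therefore isotopic to the identity through such diffeomorphisms. So when a rounding is changed, a surface follows it unambiguously, up to isotopy preserving the graph.

\begin{lemm}\label{round}
{\rm(i)} Any two $\xi_+$-Legendrian roundings in a box are joined by a family of Legendrian roundings.

{\rm(ii)} There is a homeomorphism $h$, supported in the box, that takes the two radii to a Legendrian rounding and is a contactomorphism off $v$. Near $v$ it commutes with dilations and preserves the meridian disc. It takes the whole meridian disc to the graph of a smooth function on it.

{\rm(iii)} Let $h_\lambda$, $0<\lambda\leqslant1$, be the conjugate of $h$ by a dilation. Then $h_\lambda h^{-1}$ is a smooth contact isotopy. For small $\lambda$ it takes a given compact set not containing $v$ off a box that contains the support of $h_\lambda$.
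\end{lemm}

\begin{proof}
(i) A Legendrian rounding is determined by its projection, which is a simple arc with $\int\rho^2d\theta=0$. Two such arcs are related by a compactly supported isotopy of the plane. The integral can be kept zero by adding a bump to one of the rays, outside the support. A dilation brings the lifted isotopy into the box.

(ii) This is a version of the angle adjustment of~\cite{DP17}. Let $\chi(\rho)$ be a cut-off function equal to $1$ near $0$. The contact Hamiltonian $\rho^2a(\theta)\chi(\rho)$ generates the lift of an area-preserving flow of the disc. Near the axis its vector field is $a\partial_\theta-\frac12a'\rho\partial_\rho$. Choose $a$ so that the time-one map makes the two radii opposite. The meridian disc stays in a region $|z|\leqslant A\rho^2$. Multiply the Hamiltonian by a compactly supported function of $z/\rho^2$ that equals $1$ near $[-A,A]$. The time-one map is now smooth off $v$, and a dilation brings its support into the box.

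(iii) The map $h_\lambda h^{-1}$ is the identity near $v$, and the support of $h_\lambda$ shrinks to $v$.
\end{proof}

\subsection{Rectangular position of graphs}
We say that a Legendrian graph $G\supset C$ is \emph{marked} if a finite subset of $\overline{G\setminus C}$ is chosen that contains its vertices, its free ends and its points on $C$, and meets each of its components. Each marked point must have one of two types.
\begin{itemize}
\item[(B)] Near the point, $G$ consists of rays in the plane $z=0$, in some coordinates in which the contact structure is $\ker(dz+x\,dy-y\,dx)$. If the point is on $C$, then it is on $B$ and the rays are radii.
\item[(P)] Near the point, $G$ consists of a smooth arc and a second arc that crosses it, or ends on it, at a non-zero angle. If the point is on $C$, then the first arc lies in a component of $C\setminus B$ that is an arc and has no other marked point.
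\end{itemize}

The next statement refines the arc position of~\cite{Ha}. We need it relative to $C$ and with control of the vertices.

\begin{prop}\label{position}
Let $C\supset L$ be a rectangular graph, $\mu\in\mathscr P_+(C)$, and let $G\supset C$ be a marked $\xi_+(\mu)$-Legendrian graph. There is a $+$-deformation relative to $C$ that takes $G$ to a Legendrian rounding of a rectangular graph $C'$, and $\mu$ to a form in $\mathscr P_+(C')$.

Points of type {\rm(B)} go to $B$, and points of type {\rm(P)} go to centres of crosses and tees. Only new two-valent vertices are rounded. Each edge outside $C$ contains such a vertex, and also an arc that is a whole component of $C'\setminus B$.
\end{prop}

We first describe the last move of the proof.

\begin{lemm}\label{flatten}
Let $D\times J\subset M\setminus B$ be a region in which $\mu$ is pulled back from $D$. Here $D$ is an open part of a page, $J\ni\theta^*$ is an open interval, and the product structure is the standard one near $B$. Let $\gamma\subset D\times J$ be a finite union of Legendrian arcs whose projections to $D$ are simple and disjoint. Suppose that each end of each arc either lies in $P_{\theta^*}$ or is a radius.

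Then $\gamma$ can be moved into $P_{\theta^*}$ through Legendrian arcs, by changing $\gamma$ and $\mu$ over an arbitrarily small neighbourhood of the projections. Ends in $P_{\theta^*}$ stay fixed. The other ends remain radii and turn within $J$ about their endpoints.
\end{lemm}

\begin{proof}
Replace a radial end $\{\theta=\theta_0,\ s\geqslant s_1\}$ by the Legendrian curves
$$\theta=\theta_0+t\vartheta(s),\qquad d\varphi=-t\,d\vartheta/s,\qquad 0\leqslant t\leqslant1.$$
Here $\vartheta=0$ near $s_1$, $\vartheta=\theta^*-\theta_0$ for large $s$, and $\int d\vartheta/s=0$. We let $\vartheta$ first move slightly in the wrong direction, and reach its final value at much larger $s$. Then $\theta$ stays in $J$ and $\varphi$ changes arbitrarily little.

Each arc is now the graph, over its projection, of a function equal to $\theta^*$ near the ends. So there is a compactly supported isotopy $\sigma_t$ of $D\times J$ along the $J$-factor that takes $\gamma$ into $P_{\theta^*}$. It preserves $d\mu$. Hence $(\sigma_t)_*(d\theta+\mu)=d\theta+\mu_t$, where $\mu_t$ is again a page form.
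\end{proof}

If the turning radii are corners of a graph, and the two radii at a corner never coincide, then the Legendrian roundings of the graph undergo a deformation.

\begin{proof}[Proof of Proposition~\ref{position}]
Whenever we change $\mu$ within $\mathscr P_+(C)$ by Lemma~\ref{forms}, the graph $G$ is carried along by Gray's isotopy.

\smallskip\noindent\emph{Step 1.} Place the marked points.

A point of type (B) outside $C$ is moved to $B$ together with a small Darboux ball.

If $a$ is the $x$-axis in $\ker(dz-y\,dx)$, then a Legendrian arc meeting $a$ at a non-zero angle has the form $x=X(y)$, $z=\int y\,dX$. Linear interpolation of $X$ shows that any two such germs are related by a contact isotopy preserving $a$. For half-arcs we require that they leave $a$ on the same side.

For a point of type (P), choose a cross or a tee in a page, disjoint from all that has been placed. If the point lies on an arc of $C$, take instead a cross or a tee that contains this arc. Make $\mu$ vanish on it, and move the germ of $G$ onto its centre. Prolong each new leg slightly through $B$, along the opposite radius. A contact isotopy supported near the prolonged legs shrinks them into the germ, and its inverse stretches $G$ over them. We add the cross or tee to $C$.

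After this, $\gamma=\overline{G\setminus C}$ is a union of smooth arcs whose ends are radii. In general position it has no other points on $B$.

\smallskip\noindent\emph{Step 2.} Move $\gamma$ into a product region.

Let $\Theta\subset\mathbb S^1$ be a finite non-empty set whose pages contain $C\setminus B$ and the end radii. In each component of $\mathbb S^1\setminus\Theta$ choose an open interval $I_j$ whose closure lies in this component. Interpolating in $\theta$ and rescaling, we make $\mu$ independent of $\theta$ over each $I_j$, with $Z$ gradient-like for a Morse function and without saddle connections. Let $N=\{s>s_0\}$ be a neighbourhood of $B$ on whose closure $\mu$ is standard, and put
$$\Omega=N\cup\bigcup\nolimits_j\theta^{-1}(I_j).$$
Perturb $\gamma$ so that $\gamma\cap P_\theta$ lies in the basin for $\theta\in\Theta$.

Choose a function $a(\theta)$ that vanishes on $\Theta$ and has $a'>0$ outside $\bigcup I_j$. Let $R$ be the Reeb field of $d\theta+\mu$ on $M\setminus B$, so that $d\theta(R)>0$. The contact vector field with Hamiltonian $a$ is
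$$V=aR+a'\,d\theta(R)\,Z.$$
In $N$ it equals $a\partial_\theta+a's\partial_s$, so it is complete. Its flow $V^t$ preserves $C$ and slides the end radii along their threads. (Pushing a link along the pagewise Liouville flow goes back to~\cite{Pa}.)

The compact set $Q=M\setminus\Omega$ is invariant under the backward flow, and $\theta$ converges on it to $\Theta$. So $\bigcap_{t>0}V^{-t}(Q)$ is a compact $Z$-invariant subset of the pages $P_\theta$, $\theta\in\Theta$. It misses the basin, and hence it misses $\gamma$. By compactness, $V^t(\gamma)\subset\Omega$ for large $t$. Thus we may assume that $\gamma\subset\Omega$.

\smallskip\noindent\emph{Step 3.} Cut $\gamma$ into pieces with simple projections.

For $p\in\Omega$ let $O(p)$ be the closure of the forward thread of $p$. If it ends at a saddle, we add the two outgoing separatrices. We count an end radius as one point of $\gamma$, namely its inner end, and we make $\theta$ strictly monotone on $\gamma$ just beyond this point.

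In general position, in each page the points of $\gamma$ lie in the basin, their sets $O(p)$ are disjoint, and $\gamma$ is transverse to the page apart from the end radii. The exceptions are finitely many pages outside $\Theta$, in each of which exactly one of the following occurs:
\begin{itemize}
\item[(a)] one point lies on a separatrix entering a saddle;
\item[(b)] two points lie on one thread;
\item[(c)] $\theta|_\gamma$ has a non-degenerate extremum.
\end{itemize}
The sets $O(p)$ miss $C\setminus B$, because the latter consists of whole threads.

Fix $\theta^*$ and a closed interval $J$ that has $\theta^*$ in its interior and non-exceptional endpoints. A \emph{piece} is a component of $\gamma\cap\theta^{-1}(J)$, prolonged at each end over $\partial J$ by the thread leading to $B$. \emph{If $J$ is short enough, the pieces project to disjoint simple arcs in $P_{\theta^*}$ that miss $C\setminus B$.}

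Indeed, the pieces lie in $N$ or over one $I_j$, so the projection is defined. The piece through $p\in\gamma\cap P_{\theta^*}$ projects into an arbitrarily small neighbourhood of $O(p)$. This gives disjointness except in case (b). Since $\mu=-d\theta$ on $\gamma$, the projection of $\gamma$ is transverse to the threads wherever $d\theta\ne0$. No thread returns to a short transversal, so the projection of a piece is simple except possibly in case (c). This covers case (a) and the end radii.

In the remaining cases we use the coordinates $(s,\varphi)$ in the basin, in which $|d\varphi/d\theta|=1/s$ along $\gamma$. In case (b), the strand closer to $B$ has larger $s$. On both sides of $\theta^*$ it covers a shorter $\varphi$-interval than the other strand, so the projections are nested. In case (c), the strand is a graph over $s$, and its two branches cover the same $\theta$-interval. The branch with smaller $s$ covers the longer $\varphi$-interval, so the thread from its end passes outside the other branch. The claim follows.

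By compactness, $\mathbb S^1$ can be subdivided into such intervals $J_k\ni\theta_k^*$, with every element of $\Theta$ among the $\theta_k^*$. We take them so short that every arc of $\gamma$ crosses a dividing page. We choose the dividing pages generically, so that the added threads end at distinct new points of $B$.

\smallskip\noindent\emph{Step 4.} Separate the pieces and flatten them.

Let $p\in\gamma$ lie in a dividing page $P_{\theta'}$. Near the thread of $p$ we have $\xi_+=\ker(d\varphi+r\,d\theta)$ with $r=1/s$, and $\gamma$ is given by a positive function $r(\theta)$. In the $(\theta,r)$-plane, push a thin notch $|\theta-\theta'|<\delta$ down to $r=0$. Keep $\int r\,d\theta$ constant by a small change of the curve near $p$.

The lifted curves stay in an arbitrarily thin neighbourhood of the thread and of $p$. The final curve has a corner on $B$, with radii at the angles $\theta'\pm\delta$. Just before the end we have, up to a $C^\infty$-small Legendrian isotopy, a Legendrian rounding of this curve.

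Do this at all such points $p$. The smooth arcs between the corners now lie over the interiors of the $J_k$, and for small $\delta$ their projections are still simple and disjoint. Lemma~\ref{flatten} moves them into the pages $P_{\theta_k^*}$. The two radii at a corner lie over different intervals, so they never coincide.
\end{proof}

\subsection{Stabilizations}
In a box, a Legendrian arc is stabilized by adding a small loop to its projection to the meridian disc. The two directions of the loop give the two signs of stabilization. For disc pages the next lemma is the familiar property of the two types of stabilizations of rectangular diagrams~\cite{DP13}.

\begin{lemm}\label{stab}
Let $v\in B$ be a two-valent vertex of a rectangular graph $C$, and choose a sign. One can modify $C$ in a box at $v$, adding one page arc, so that the following holds up to deformations supported in the box. The $\xi_-$-Legendrian rounding is unchanged, and the $\xi_+$-Legendrian rounding is stabilized with the chosen sign.
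\end{lemm}

\begin{proof}
Let the incoming and outgoing radii have angles $\theta_1$ and $\theta_2$. Choose $\theta_3$ so that $\theta_1,\theta_3,\theta_2$ are in positive cyclic order. Bend the outgoing radius in its page so that it starts at $z=\delta>0$. Join $v$ to this point by a thin U-shaped arc in $P_{\theta_3}$.

Lift the projections of the new and the bent arcs to the $(s,\varphi)$-plane to $\xi_\pm$-Legendrian arcs, by solving $d\theta=\mp s\,d\varphi$. The angle $\theta$ varies by $O(\delta)$ on them. By Lemma~\ref{flatten}, the resulting broken curve deforms to the modified graph. Its projection to the meridian disc consists of the radius $\theta_1$, a thin petal near the angle $\theta_3$, and an arc close to the radius $\theta_2$.

Round the two corners by going around the origin in the positive direction, the second time closer to the origin than the first. For $\xi_-$, the angle $\theta$ increases along the petal. The projection is then embedded, and we have a rounding of the original corner. For $\xi_+$, the angle decreases along the petal, and the projection has exactly one double point, which bounds a small loop. Reversing both the cyclic order and the sign of $\delta$ reverses the direction of the loop.
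\end{proof}

We need the following form of a theorem of~\cite{FT}, which was extended to arbitrary contact manifolds in~\cite{DG}.

\begin{futa}
Let $\gamma_t$ be a smooth isotopy of a finite union of disjoint proper arcs in a contact three-manifold. Suppose that it is stationary near the ends, and that $\gamma_0$ and $\gamma_1$ are Legendrian. After suitable stabilizations of $\gamma_0$ and $\gamma_1$, the isotopy is homotopic to a Legendrian one, relative to $t=0,1$ and to the ends of the arcs.
\end{futa}

The control of the homotopy class is given by \cite[Theorem~7]{CP} and, in the relative case, by \cite[Theorem~2.8]{PN}. Those statements concern formal Legendrian isotopies. The obstruction to making $\gamma_t$ formal lies, for each arc, in $\pi_2(\mathbb S^2,\mathbb S^1)\cong\mathbb Z^2$. The two stabilizations generate this group, so the obstruction can be removed.

\section{Convex surfaces}\label{convex}

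\subsection{Definition}
A surface $F$ with Legendrian boundary is \emph{convex} if it is transverse to a contact vector field $X$ defined near $F$ up to sign~\cite{Gi91,DP17}. Let $\alpha$ be a contact form, $\beta=\alpha|_F$ and $u=\alpha(X)|_F$. Transversality is equivalent to
\begin{equation}\label{ineq}
Du:=u\,d\beta+\beta\wedge du>0.
\end{equation}
If $F$ is non-orientable, $u$ is an odd function on the orientation cover. Every extension of a solution of~\eqref{ineq} to a neighbourhood of $F$ is the Hamiltonian of a transverse contact field.

The \emph{dividing set} is $\Gamma=\{u=0\}$. Where a Legendrian arc $e\subset F$ meets $\Gamma$, we have
\begin{equation}\label{cross}
d\alpha(X,\dot e)=-du(\dot e)\ne0.
\end{equation}
This gives the standard formula $n_\pm(e)=|e\cap\Gamma|$ for a $\xi_\pm$-convex surface.

\begin{defi}
Consider pairs $(\mu,F)$, where $\mu\in\mathscr P_\pm(L)$ and $F$ is a $\xi_\pm(\mu)$-convex surface attached to $L$. Two such pairs are \emph{equivalent} if they are joined by a smooth family of such pairs. The equivalence class is denoted by $[F]_\pm$.
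\end{defi}

By Lemma~\ref{forms}, every class has a representative for every $\mu\in\mathscr P_\pm(L)$. Moreover, since $\mathscr P_\pm(L)$ is simply connected, two representatives with the same $\mu$ are isotopic through $\xi_\pm(\mu)$-convex surfaces attached to $L$. So these are the usual convex isotopy classes in a fixed contact manifold.

\subsection{Representability of convex surfaces}
We can now state the main result.

\begin{theo}\label{main}
Let $L$ be a generic rectangular link, possibly empty, in an arbitrary open book on a closed connected oriented three-manifold.

{\rm(i)} Let $S$ be a rectangular surface attached to $L$, and $\mu$ a page form vanishing on $L$. Then $S$ is convex for both structures $\xi_\pm(\varepsilon\mu)$ for all small $\varepsilon>0$. The classes $[S]_+$ and $[S]_-$ depend only on $S$.

{\rm(ii)} Let $F$ be a $\xi_+$-convex surface attached to $L$. A rectangular surface $S$ with $[S]_+=[F]_+$ exists if and only if the dividing set of $F$ meets each page arc of $L$ at most twice.

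{\rm(iii)} Let $F_+$ be a $\xi_+$-convex surface and $F_-$ a $\xi_-$-convex surface, both attached to $L$. A rectangular surface $S$ with
$$[S]_+=[F_+]_+\quad\text{and}\quad[S]_-=[F_-]_-$$
exists if and only if $F_+$ and $F_-$ are isotopic.
\end{theo}

We call a singular foliation \emph{simple} if its singular points are hyperbolic (nodes or saddles), every leaf tends to a singular point in each direction, and no leaf has saddles at both ends.

\begin{proof}[Proof of part {\rm(i)}]
Let $g$ be a function that is positive on $M\setminus B$ and equals $\rho^2$ near $B$. The characteristic foliation is given by the form $g(d\theta\pm\varepsilon\mu)|_S$, which is smooth and vanishes on $\partial S$. For $\varepsilon=0$ it is simple by Definition~\ref{rect}, with nodes at $S\cap B$. Simplicity is stable under small perturbations tangent to the boundary. So $S$ is convex for small $\varepsilon>0$, by Lemma~\ref{simple} below. One bound on $\varepsilon$ serves a whole segment of page forms, so the classes do not depend on $\mu$.
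\end{proof}

The other two parts are proved in Subsection~\ref{proof}.

\subsection{Characteristic foliation}
The next two lemmas are due to Giroux~\cite{Gi91}. We recall the proofs, since we need them for surfaces with corners and relative to a graph.

Write $\beta=\iota_Y\omega$ for an area form $\omega$, passing to the orientation cover if necessary. Then $Du=(u\dv Y-Yu)\,\omega$. For a characteristic foliation, $\dv Y\ne0$ at the zeros of $Y$.

Suppose that the foliation is simple. Let $\mathscr G^+$ consist of the zeros with positive divergence and the separatrices entering them. Let $\mathscr G^-$ consist of the other zeros and the separatrices leaving them. Their union $\mathscr G$ is the \emph{Giroux graph}. The set $\mathscr G^+$ repels, the set $\mathscr G^-$ attracts, and all other leaves run from the first to the second. So $F\setminus\mathscr G$ is foliated as a line bundle over a compact one-manifold.

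\begin{lemm}\label{simple}
Suppose that $\beta$ vanishes on $\partial F$, defines a simple foliation, and has $d\beta\ne0$ at its zeros. Then \eqref{ineq} has a solution whose zero set is any prescribed cross-section of $F\setminus\mathscr G$.
\end{lemm}

\begin{proof}
Let $f$ increase, with non-zero derivative, along the separatrices in $\mathscr G^+$. For large $A$, the function $u_+=e^{-Af}$ satisfies~\eqref{ineq} near $\mathscr G^+$. Extend it along the leaves to a positive solution on $F\setminus\mathscr G^-$. Multiply it by a cut-off function $\chi_+$ that equals $1$ outside a small neighbourhood of $\mathscr G^-$, vanishes near $\mathscr G^-$, and has $Y\chi_+\leqslant0$. Then $D(\chi_+u_+)\geqslant0$, with strict inequality where $\chi_+>0$.

Add the analogous non-positive function for $\mathscr G^-$, chosen symmetrically in the non-orientable case. The sum solves~\eqref{ineq}. Its zero set is a cross-section, because $Yu<0$ on it. Sliding along the leaves moves it to any other cross-section.
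\end{proof}

\begin{lemm}\label{flex}
Let $F$ be convex, with $X,\beta,u$ as above. Let $(\beta',u')$ be another pair that satisfies~\eqref{ineq}, with $u'/u$ smooth and positive. Suppose that $\beta$ and $\beta'$ vanish on a graph $E\supset\partial F$ without free ends. Then there is an isotopy $j_t$ of $F$ through convex surfaces, in an arbitrarily thin neighbourhood $F\times(-\delta,\delta)$ swept out by $X$, such that:
\begin{enumerate}
\item $j_1^*\alpha$ is a positive multiple of $\beta'$;
\item $j_t(E)=E$, and $j_t(F\setminus E)$ misses $E\times(-\delta,\delta)$;
\item $j_t$ is stationary on every open set where $(\beta',u')=(\beta,u)$;
\item $j_t(F)=F$ near any node in a neighbourhood of which the two foliations agree.
\end{enumerate}
\end{lemm}

\begin{proof}
Multiplying $(\beta',u')$ by $u/u'$, we assume $u'=u$. Let $\tau$ be the time of the flow of $X$, so that $\xi=\ker(\beta+u\,d\tau)$. Take a cut-off function $\chi(\tau)$ that is positive exactly on $(-\delta,\delta)$ and equals $1$ near $0$. The contact field with Hamiltonian $\chi u$ is $\chi\partial_\tau$ plus a multiple of $Y$. Its flow identifies $F\times(-\delta,\delta)$ with $\bigl(F\times\mathbb R,\ker(\beta+u\,d\tau)\bigr)$, and $E\times(-\delta,\delta)$ with $E\times\mathbb R$.

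The forms $(1-t)\beta+t\beta'+u\,d\tau$ are contact, and their Gray isotopy commutes with translations in $\tau$. So it moves $F$ through surfaces transverse to $\partial_\tau$. Properties (2)--(4) follow from the formula for Gray's field in the proof of Lemma~\ref{forms}(ii).
\end{proof}

\subsection{Skeleta}
In this subsection $\xi$ is one of the structures $\xi_\pm(\mu)$, $\mu\in\mathscr P_\pm(L)$. The graph $E$ below is an extended Giroux graph in the sense of~\cite{DP17}.

\begin{defi}
Let $F$ be a convex surface attached to $L$, with a simple characteristic foliation and dividing set $\Gamma$. A \emph{skeleton} of $F$ is a Legendrian graph $G=E\cup K\cup L$ such that:
\begin{enumerate}
\item $E$ is the union of $\mathscr G$, $\partial F$ and finitely many leaves joining nodes;
\item $E$ meets every component of $\Gamma$ and has two non-collinear edges at every node;
\item $K$ is a Legendrian link disjoint from $L$, and $\xi$ is tight on $M\setminus K$;
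\item $K$ meets $F$ transversely, and only at points of $E\cap\Gamma$, called \emph{piercing points}.
\end{enumerate}
\end{defi}

The components of $F\setminus E$, which we call \emph{faces}, are open discs. Each of them meets $\Gamma$ in one arc.

\begin{lemm}\label{skeleton}
Let $F$ be convex, with $|a\cap\Gamma|\leqslant2$ for every page arc $a\subset\partial F$. Then $F$ is equivalent to a surface that is flat at the vertices of $L$ and has a skeleton. All nodes satisfy condition {\rm(B)}. An edge of $E$ ends in the interior of $a$ if and only if $|a\cap\Gamma|=2$, and then there is exactly one such edge. The radii along which the other edges leave $L$ can be chosen to avoid any given finite set.
\end{lemm}

\begin{proof}
Flattening $F$ at the vertices is a $C^1$-small change. By Stokes' theorem, $\Gamma$ meets every component of $F$. In each component of $F\setminus\Gamma$ choose a graph whose complement is a collar of $\Gamma$. We let the graphs contain all vertices of $\partial F$ and all boundary arcs that miss $\Gamma$. We let them reach each arc with $|a\cap\Gamma|=2$ by a single edge, which ends between the two dividing points.

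Put saddles at the ends of these edges on $L$ and at the midpoints of all other edges. Put radial nodes at the remaining vertices. This extends to a simple foliation with cross-section $\Gamma$. Realize it by Lemmas~\ref{simple} and~\ref{flex}, keeping $F$ flat at the vertices of $L$. The foliation determines the germ of $\xi$, so condition (B) holds at the nodes.

The complement of the binding is tight (see \cite[Section~3]{EV}). Let $K$ be a Legendrian link whose transverse push-off is transversely isotopic to $B$. An overtwisted disc in $M\setminus K$ would miss a close push-off, so $M\setminus K$ is tight. After a contact perturbation, $K$ misses $L$ and meets $F$ transversely, at points of distinct leaves that join nodes. Choose $\Gamma$ through these points. Include these leaves in $E$, together with enough further generic leaves.
\end{proof}

A skeleton determines the equivalence class of the surface, in the following sense.

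\begin{prop}\label{unique}
Let $G$ be a skeleton of $F$, and let $F'$ be obtained from $F$ by an ambient isotopy preserving $G$. Suppose that $F'$ is convex and has a dividing set passing through the piercing points. Then $F$ and $F'$ are equivalent.
\end{prop}

The core of this is the uniqueness of convex discs in a tight manifold, compare~\cite{Co} and \cite[Lemma~6]{DP17}. We derive it from two theorems of Eliashberg~\cite{El92,EM}. Two tight contact structures on a ball that agree near the boundary are isotopic relative to the boundary. The group of contactomorphisms of a tight ball that are fixed near the boundary is connected.

\begin{proof}
All surfaces in this proof meet $G$ exactly in $E$ and are transverse to $K$.

\smallskip\noindent\emph{Step 1.} Make $F$ and $F'$ coincide near $E$.

At the vertices of $E$, the tangent plane equals $\xi$ throughout the isotopy. So the dividing sets of $F$ and $F'$ meet each edge in the same number of points, which is $0$ or $1$. On the pierced edges these points agree. On the other edges we make them agree by a contact isotopy that slides the edge along itself.

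Choose transverse contact fields $X$ and $X'$ whose Hamiltonians vanish on $K$ near the piercing points. They are then tangent to $K$ there. Locally we choose their signs in accordance with the isotopy. Then $\alpha(X)$ and $\alpha(X')$ have the same sign at every point of $E$. Where they vanish, $X$ and $X'$ are positively proportional modulo the direction of the edge, by~\eqref{cross}.

At a point of an edge where $TF\ne\xi$, let $w\in\xi$ point to the same side of $F$ as $X$. There is a conormal to the edge that is positive on $X$, $X'$ and $w$. Off $\Gamma$ we can take a small perturbation of $\pm\alpha$, and on $\Gamma$ the conormal of $F$. Near the singular points of its foliation, $F$ itself is positively transverse to both fields.

These conditions are convex. So there is a germ of a surface $T\supset E$ that is positively transverse to $X$ and $X'$, equals $F$ near the singular points, and has no other tangencies with $\xi$. This germ is the graph over $F$, along $X$, of a function vanishing on $E$. Cutting off this function gives an isotopy of $F$, transverse to $X$, to a surface containing $T$. We do the same with $F'$ and $X'$. On $T$, the sets $\mathscr G^+$ and $\mathscr G^-$ still repel and attract, respectively.

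The isotopy from $F$ to $F'$ can now be made stationary near $E$. Near the vertices and the piercing points this is done by interpolation of graphs. Along an edge, the tangent planes form a loop in a space of paths in a circle with fixed ends, and every such loop is contractible.

\smallskip\noindent\emph{Step 2.} Approximate the isotopy by convex surfaces.

Let $\mathscr S$ be the set of surfaces obtained from $F$ by isotopies supported away from $G$. Call $\Sigma\in\mathscr S$ \emph{good} if it is transverse to a contact field equal to $X$ near $E$. We claim that good surfaces are $C^\infty$-dense in $\mathscr S$.

The faces of $\Sigma$ lie in the tight manifold $M\setminus K$, so they contain no closed leaves. A perturbation inside the faces makes all singular points hyperbolic and breaks all saddle connections. The Poincar\'e--Bendixson theorem, applied in each face, shows that the foliation is then simple. Let $u_1$ be a solution of~\eqref{ineq} on $\Sigma$, and let $u=\alpha(X)$ near $E$.

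Take cut-off functions $\chi_\pm$ of small neighbourhoods of $\mathscr G^\pm\subset E$ with $\pm Y\chi_\pm\leqslant0$. Outside smaller neighbourhoods of $\mathscr G^\pm$, take a cut-off function $\chi_0$ of the remaining edges that is constant along leaves. Put
$$\chi=1-(1-\chi_+)(1-\chi_-)(1-\chi_0).$$
Then $\chi=1$ near $E$, the support of $\chi$ lies in $T$, we have $u\,Y\chi\leqslant0$, and $Y\chi=0$ near the zeros of $u$. Hence for a small constant $\kappa>0$,
$$D\bigl(\chi u+\kappa(1-\chi)u_1\bigr)=\chi\,Du+\kappa(1-\chi)\,Du_1-(u-\kappa u_1)(Y\chi)\,\omega>0.$$
So the perturbed surface is good.

The dividing set of a good surface meets each face in one arc. Indeed, it has two ends in the face. A closed component would give an overtwisted disc off $G$, by Giroux's tightness criterion and Lemma~\ref{flex}.

\smallskip\noindent\emph{Step 3.} Compare nearby good surfaces.

Fix $\Sigma\in\mathscr S$ and a thin tubular neighbourhood of it whose fibres near $E$ are trajectories of $X$. The part $U$ of this neighbourhood over the faces is a disjoint union of open balls in $M\setminus G$. Let $\Sigma_0$ and $\Sigma_1$ be good surfaces that are sections of the neighbourhood.

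There is a diffeomorphism $\Sigma_0\to\Sigma_1$ that is the identity near $E$ and matches the dividing sets. By Lemma~\ref{flex} we may assume that it matches the characteristic foliations. The isotopy of $\Sigma_1$ used here is stationary near $E$, and for small $\delta$ its moving part stays in $U$.

Extend this diffeomorphism to a diffeomorphism $g$ of $M$ with compact support in $U$. The characteristic foliation determines the germ of the contact structure, so $g$ can be made contact near $\Sigma_0$. The surface $\Sigma_0$ cuts $U$ into tight balls. By the first theorem of Eliashberg, $g$ can be made contact everywhere. By the second, it is then contact isotopic to the identity within $U$. Thus $\Sigma_0$ and $\Sigma_1$ are equivalent.

Finally, cover the path from $F$ to $F'$ in $\mathscr S$ by finitely many such neighbourhoods. Choose good surfaces in consecutive overlaps, and also close to $F$ and $F'$. Since convexity is an open condition, $F$ and $F'$ are equivalent.
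\end{proof}

\subsection{Proof of parts (ii) and (iii) of Theorem~\ref{main}}\label{proof}
The condition in (iii) is obviously necessary, and the one in (ii) is necessary by Lemma~\ref{twist}. If $F$ satisfies the condition in (ii), then it is isotopic to a rectangular surface by Theorem~\ref{top}. That surface is $\xi_-$-convex by part (i). So (ii) follows from (iii), and it remains to prove sufficiency in (iii).

\smallskip\noindent\emph{Step 1.} Choose skeleta in general position.

On each boundary arc we have $n_+,n_-\geqslant0$ and $n_++n_-=2$. So Lemma~\ref{skeleton} gives skeleta $G_\pm=E_\pm\cup K_\pm\cup L$ of $F_\pm$, which leave the vertices of $L$ along different radii. A boundary arc with $(n_+,n_-)=(2,0)$ has one interior vertex, of $G_+$. An arc with $(0,2)$ has one, of $G_-$. An arc with $(1,1)$ has none.

Let $\psi_t$ be an ambient isotopy preserving $L$ such that $\psi=\psi_1$ takes $F_+$ to $F_-$. The two surfaces coincide near the vertices of $L$, and we may assume that $\psi_t$ is stationary there. Indeed, germs of diffeomorphisms that preserve a corner retract to linear maps, and the identity component of these is contractible.

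Perturb $\psi$ so that, outside $L$, the graphs $\psi(G_+)$ and $G_-$ meet only at transverse intersections of edges in $F_-$, away from both dividing sets. We call these points, and their preimages in $F_+$, \emph{crossings}.

Near each crossing, tilt $F_\pm$ about the edge of $E_\pm$, transversely to the contact field, until it is tangent to $\xi_\pm$ at the crossing. The crossings subdivide the edges of $E_\pm$ into \emph{segments}. We have:
\begin{itemize}
\item[($*$)] every segment of $E_\pm$ has $n_\pm\in\{0,1\}$; a pierced segment has $n_\pm=1$, and on either side of the piercing point the relative rotation is strictly between zero and a half-turn.
\end{itemize}

From now on we alter the pairs $(G_\pm,F_\pm)$ by $\pm$-deformations, and we alter $\psi$ accordingly. The surfaces need not stay convex. In particular, we may move $F_\pm$ by any isotopy preserving $G_\pm$. We require only that $F_\pm$ stay tangent to $\xi_\pm$ at the crossings. Then ($*$) persists, because at a piercing point the contact plane contains the tangent line of $K_\pm$ and so is never tangent to the surface.

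\smallskip\noindent\emph{Step 2.} Make $G_-$ rectangular.

Through each crossing draw a short $\xi_-$-Legendrian arc transverse to the edge of $G_-$, called a \emph{whisker}. Adjust $F_-$ and $\psi$ so that the whisker is a part of $\psi(G_+)$.

At a crossing, $d\psi$ takes $\xi_+$ to $\xi_-$. Give the crossing type (P) if $d\psi$ preserves the coorientations, and type (B) otherwise. Both conditions hold at a crossing, by Step~1 of the proof of Proposition~\ref{position}. Piercing points and vertices inside arcs of $L$ get type (P). Nodes, ends of whiskers, and one point on each component of $K_-$ get type (B).

Apply Proposition~\ref{position}, for $\xi_-$ and relative to $L$, to the union of $G_-$ and the whiskers. Of the whiskers, keep only the legs at crossings of type (P). Denote the resulting rectangular graph by $C_-$. Choose $\mu\in\mathscr P_+(C_-)\cap\mathscr P_-(C_-)$, and use it for both pairs.

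The planes $\xi_+$ and $\xi_-$ coincide at the centre of a cross, with equal coorientations. They coincide on $B$, with opposite coorientations. So, by our choice of types, $d\psi$ now preserves the cooriented plane $\xi_+$ at every crossing.

Replace the roundings in $G_-$ by $\xi_+$-Legendrian ones, carrying $F_-$ along, and call the new graph $H$. It has the following property:
\begin{itemize}
\item[($**$)] if the roundings in $H$ are replaced by $\xi_-$-Legendrian ones, then $(H,F_-)$ becomes a $-$-deformation of the original pair $(G_-,F_-)$.
\end{itemize}
This property is unaffected by isotopies of $F_-$ preserving $H$, by changes of $\mu$ among page forms vanishing on $C_-$ (up to rescaling), and by the moves of Lemma~\ref{stab}.

\smallskip\noindent\emph{Step 3.} Match the vertices.

We claim that, after a $+$-deformation of $(G_+,F_+)$, the isotopy $\psi_t$ can be taken to be stationary near all marked points of $H$.

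Let $x$ be a crossing. Near $x$ the whisker is also $\xi_+$-Legendrian. Move the germ of $G_+$ at $\psi^{-1}(x)$ by a contact isotopy along the path $\psi_t(\psi^{-1}(x))$, so that it lands on the whisker as prescribed by $\psi$. Now $\psi$ fixes the whisker near $x$ and preserves the cooriented plane $\xi_+(x)$. Such a germ is isotopic to the identity through germs of the same kind. So an isotopy preserving $G_+$ makes $\psi$ the identity near $x$.

The isotopy $\psi_t$ then defines a loop of frames over a contractible loop in $M\setminus L$. If this loop is not null-homotopic, add to the contact isotopy a full turn in the contact plane, which generates $\pi_1(SO(3))$. Then $\psi_t$ can be made stationary near $x$.

The preimage of any other marked point outside $L\cap B$ lies either off $G_+$ or inside an arc of $L$ that contains no vertex of $G_+$. So its germ can follow $\psi_t$ under an isotopy preserving $G_+$. This proves the claim.

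\smallskip\noindent\emph{Step 4.} Match the edges.

The graph $\psi^{-1}(H)$ coincides with $H$ along $L$ and near the marked points. Make the rest of it $\xi_+$-Legendrian by a $C^0$-small isotopy in the complement of $G_+$, carrying $F_+$ along. Apply the Fuchs--Tabachnikov theorem to the isotopy $\psi_t$ of its edges, in the complement of $L$ and of small balls around the marked points.

The required stabilizations do no harm on either side. Those of $\psi^{-1}(H)$ are made away from $G_+$. Those of $H$ are realized, up to $+$-deformation, by modifying $C_-$ as in Lemma~\ref{stab}, which preserves ($**$).

We obtain a contact isotopy whose final map $c$ takes $\psi^{-1}(H)$ to $H$. Moreover, $\psi c^{-1}$ is isotopic to the identity through diffeomorphisms that preserve $H$ and the contact planes at the crossings. Replace $(G_+,F_+)$ by its image under $c$. Then $F_-$ is isotopic to $F_+$ by an isotopy preserving $H$, so we may take $F_-=F_+$. We denote this surface by $F$.

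Thus $(G_+,F)$ is a $+$-deformation of the original pair, $(H,F)$ satisfies ($**$), and $G_+\cap H$ consists of $L$ and the crossings.

\smallskip\noindent\emph{Step 5.} Make $G_+$ rectangular.

By Lemma~\ref{round}, a contact isotopy takes $G_+$ off boxes containing the roundings of $H$. Stretch $G_+$ over the whisker legs as in Step~1 of the proof of Proposition~\ref{position}. Then $C_-\cup G_+$ is a Legendrian graph. Mark it as in Step~2, with the ends of the whisker legs of type (B), and apply Proposition~\ref{position} relative to $C_-$.

The moving part of the graph stays away from the rounded vertices of $C_-$. After shrinking their boxes we may therefore assume that the deformation preserves $H$, so ($**$) still holds. We obtain a rectangular graph $C$, a rounding of which is $G_+\cup H$, and a page form $\mu$ vanishing on $C$. Let $E\subset C$ be the subgraph corresponding to $E_+\cup E_-$.

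\smallskip\noindent\emph{Step 6.} Make $F$ rectangular.

Using Lemma~\ref{twist}, we construct a model germ of a surface along $E$ that is flat at the points of $B$.
\begin{enumerate}
\item At a crossing of type (P) put a saddle such that the legs from $E_+$ have $n_+=0$. The legs from $E_-$ then have $n_-=0$.
\item At a vertex of $E_\pm$ inside an arc of $L$ put a saddle such that the leg outside $L$ has $n_\pm=0$. Both halves of the arc then have $n_\pm=1$, as they do on $F$.
\item On the other arcs of $\partial F$ put no critical points.
\item On each segment of $E_\pm$ outside $L$ with $n_\pm=1$, choose one whole page arc and put no critical points on it. If the segment is pierced, choose the pierced arc.
\item On each remaining page arc from $E_\pm$ put one saddle, so that $n_\pm=0$.
\end{enumerate}

Carry the model to the rounded graph by the homeomorphisms $h$ of Lemma~\ref{round}. At the ends of every segment, the model and $F$ have the same tangent plane. By ($*$) they have the same twisting along the segment, and also on either side of a piercing point. So an isotopy preserving $G_+\cup H$ makes $F$ contain the model.

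Now apply the maps $h^{-1}$. The resulting surface is smooth, because $F$ is flat at the points where they are singular. It satisfies the hypotheses of Proposition~\ref{fingers} with respect to $C$. That proposition turns it into a rectangular surface $S$.

\smallskip\noindent\emph{Step 7.} Identify the two classes.

Fix a sign and a small $\varepsilon>0$. The surface $S$ is $\xi_\pm(\varepsilon\mu)$-convex. Each pierced arc is a leaf joining two nodes, so by Lemma~\ref{simple} a dividing set passes through the piercing points.

At the vertices of $C$ that are rounded in $G_\pm$, apply the maps $h_\lambda$ of Lemma~\ref{round} for the structure $\xi_\pm(\varepsilon\mu)$. Near such a vertex, the new surface $S'$ is the graph of a function of the form $\lambda^2f(\,\cdot\,/\lambda)$. So for small $\lambda$ it is $C^1$-close to $S$. Hence $S'$ is convex and equivalent to $S$, and its dividing set still passes through the piercing points.

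By construction, $S'$ together with the rounded graph is obtained by a $\pm$-deformation from the convex surface $F_\pm$ and its skeleton. Write this deformation as in~\eqref{factor}. The surface $g_1(F_\pm)=c_1^{-1}(S')$ is convex and equivalent to $S'$. By Proposition~\ref{unique} it is also equivalent to $F_\pm$. Therefore $[S]_\pm=[F_\pm]_\pm$. \qed

\subsection{Surfaces with smooth boundary}
We now put part (ii) in the form it has in~\cite{DP17}, where the boundary moves by a Legendrian isotopy.

Let $F$ be a convex surface attached to $L$. Flatten it at the vertices and apply $h_\lambda$, with small $\lambda$, at all vertices of $L$. As in Step~7, the result is convex, and its boundary is smooth. We call it the \emph{smoothing} of $(L,F)$. The construction works in families. So equivalent surfaces have smoothings that are joined by a family of page forms, Legendrian links and convex surfaces. We again call this relation equivalence.

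\begin{coro}\label{length}
Let $\Lambda$ be a smooth $\xi_+$-Legendrian link that is Legendrian isotopic to a rounding of $L$. Let $F$ be a $\xi_+$-convex surface with smooth boundary such that $F\cap\Lambda$ is a sublink of $\partial F$. The following conditions are equivalent.
\begin{enumerate}
\item For every component $\Lambda_i$ of $F\cap\Lambda$, the corresponding component of $L$ has at least $-\tb_+(\Lambda_i;F)$ page arcs.
\item There are a rectangular link $L'\supset L$ and a rectangular surface $S$ attached to $L'$ such that $(\Lambda,F)$ is equivalent to the smoothing of $(L,S)$.
\end{enumerate}
\end{coro}

For disc pages, condition (1) is the inequality of \cite[Theorem~2]{DP17}.

\begin{proof}
The number $-2\tb_+(\Lambda_i;F)$ counts the dividing points on $\Lambda_i$. So (2) implies (1) by Lemma~\ref{twist}.

Assume (1). By Lemma~\ref{round} we may suppose that $\Lambda$ is a rounding of $L$ and that the other components of $\partial F$ miss the boxes. Apply Proposition~\ref{position} to these other components. Then lengthen them by Lemma~\ref{stab}, with the roles of $\xi_+$ and $\xi_-$ exchanged, until they satisfy the inequality in (1). Remove straight angles by moving arcs to nearby pages. We now have $\Lambda\cup\partial F=h(L')$ for a generic rectangular link $L'\supset L$.

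Slide the dividing points along $\partial F$ by a contact isotopy, so that they avoid the vertices and each arc carries at most two of them. At a vertex the contact field is then transverse to the meridian disc. So we can make $F$ flat there through convex surfaces. Make the foliation simple as in Lemma~\ref{skeleton}.

The surface $h^{-1}(F)$ is attached to $L'$ and has a simple foliation, so it is convex. Its smoothing $h_\lambda h^{-1}(F)$ is contact isotopic to $F$. Now apply Theorem~\ref{main}(ii).
\end{proof}

\subsection{The number of rectangles}\label{example}
In the standard three-sphere, the results of~\cite{DP21} bound the size of a representing diagram in terms of the two dividing sets. For example, two circles on a sphere can be made to cross twice, and this corresponds to a sphere that meets the binding twice. In other open books such a position may be unattainable.

\begin{prop}
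In the open book of $\mathbb S^3$ whose page is a negative Hopf band, there is a $\xi_+$-convex sphere with connected dividing set that is not equivalent to any rectangular sphere meeting the binding twice.
\end{prop}

\begin{proof}
The structure $\xi_+$ is overtwisted. By Eliashberg's classification~\cite{El89}, it is a connected sum of two overtwisted structures. The summing sphere is convex, has connected dividing set, and bounds no tight ball.

A rectangular sphere $S$ that meets $B$ twice has no saddles, by the Euler characteristic. So it meets each page in one separating arc, which cuts a half-disc off the annulus. These half-discs fill a ball bounded by $S$. A neighbourhood of this ball embeds, preserving pages, in the open book with disc pages. The page form extends over that open book, because the rest of each page has infinite area near the binding. So for small $\varepsilon$ the ball embeds in the standard contact sphere, and it is tight.
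\end{proof}

\end{document}
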